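\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Qlb{\overline{\mathbb Q}_\ell}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\fg{{\mathfrak g}}
\def\fgb{\overline{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\ev{{\rm ev}}
\def\od{{\rm od}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Gaussian hypergeometric functions at 1]{Galois representations attached to Gaussian hypergeometric functions at 1}
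\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Galois representation whose traces are the values at $1$ of Greene's function ${}_nF_{n-1}$, for characters of prime order $\ell\ge7$. If $n\ge10$ and the parameters are not Saalsch\"utzian, it is reducible only for well-poised parameters, and it then has exactly two constituents. For $n\ge54$ its monodromy group is as large as possible. We prove similar results for most Saalsch\"utzian parameters, and we determine the monodromy of the higher Legendre variety $C_{n,1}$ for every prime $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
For a cubic character $\eta_3$ of $\F_q^\times$, Deines, Fuselier, Long, Swisher and Tu \cite{DFLST} obtained the evaluation
\begin{equation}\label{eq:cubic}
q^2\cdot{}_3F_2\left(\begin{matrix}\eta_3,&\eta_3,&\eta_3\\&\varepsilon,&\varepsilon\end{matrix};1\right)_q=J(\eta_3,\eta_3)^2-J(\overline\eta_3,\overline\eta_3),
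\end{equation}
together with a quartic analogue. These two formulas express through Jacobi sums the zeta functions of
$$C_{n,1}:\quad y^n=(x_1\cdots x_{n-1})^{n-1}(1-x_1)\cdots(1-x_{n-1})(x_1-x_2\cdots x_{n-1})$$
for $n=3,4$. The authors call these cases exceptional. They ask whether the last term of \eqref{eq:cubic} has a counterpart for every $n$, and whether $C_{5,1}$ has a similar description. The supercongruence behind the first question has since been proved by Wang and Pan \cite{WP}.

These are instances of a general problem. The values at $1$ of a Gaussian ${}_nF_{n-1}$ are the traces of a Galois representation of dimension $n-1$, and a formula like \eqref{eq:cubic} says that this representation breaks up. Many such formulas are known for small $n$, by work of Greene \cite{Greene} and McCarthy \cite{McCarthy}. For arbitrary $n$ there are two familiar causes of reducibility: Saalsch\"utzian parameters give a stable line, and well-poised parameters give an involution (compare \cite{RRV}). Are there any others?

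For a variable argument the monodromy was determined by Beukers and Heckman \cite{BH} and Katz \cite{ESDE}. Hilbert irreducibility transfers their answer to most arguments, but it says nothing about a prescribed one, and at the singular point $1$ there is no parameter left to vary. The earlier results at $1$ that we know of concern small $n$ or individual examples. Here we answer the question in all large orders, for most parameters that are characters of prime order.

\subsection{Results}
Let $\ell$ be an odd prime, $K=\Q(\mu_\ell)$, and $G_K$ its absolute Galois group. A \emph{datum} of length $n$ is a pair of sequences $a_1,\dots,a_n$ and $b_1=0,b_2,\dots,b_n$ in $\F_\ell$ with $a_i\ne b_j$ for all $i,j$. Repetitions are allowed, so $n$ is not bounded in terms of $\ell$. For a prime $\fp\nmid\ell$ of $K$ of norm $q$, let $\eta$ be the $\ell$th power residue character. Each datum gives an $(n-1)$-dimensional representation $V$ of $G_K$ over $\Qlb$, unramified outside $\ell$, on which geometric Frobenius satisfies
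\begin{equation}\label{eq:trace}
\Tr(\Fr_\fp\mid V)=(-q)^{n-1}\,{}_nF_{n-1}\left(\begin{matrix}\eta^{a_1},&\eta^{a_2},&\dots,&\eta^{a_n}\\&\eta^{b_2},&\dots,&\eta^{b_n}\end{matrix};1\right)_q.
\end{equation}
Put $\Delta_j=\sum_i(a_i^j-b_i^j)\in\F_\ell$. The datum is \emph{Saalsch\"utzian} if $\Delta_1=0$. It is \emph{well-poised} if, after reordering, $a_i+b_i$ does not depend on $i$. It is \emph{self-dual} if some map $z\mapsto z_0-z$ preserves both multisets $\{a_i\}$ and $\{b_i\}$. A representation is \emph{strongly irreducible} if it is irreducible on every open subgroup.

\begin{theorem}\label{thm:irr}
Let $\ell\ge7$, and consider any datum of length $n$.
\begin{enumerate}
\item If $\Delta_1\ne0$, $n\ge10$, and the datum is not well-poised, then $V$ is strongly irreducible.
\item If $\Delta_1\ne0$, $n\ge10$, and the datum is well-poised, then $V$ is the direct sum of two strongly irreducible representations, of dimensions $\lfloor n/2\rfloor$ and $\lfloor (n-1)/2\rfloor$.
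\item If $\Delta_1=0$, $\Delta_2\ne0$ and $n\ge3$, then $V$ has a stable line with strongly irreducible quotient.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:big}
Suppose in addition that $n\ge54$. In case {\rm(1)}, the Zariski closure of the image of $G_K$ contains $\SL_{n-1}$. In case {\rm(2)}, it contains $\SL_{\lfloor n/2\rfloor}\times\SL_{\lfloor(n-1)/2\rfloor}$. In case {\rm(3)}, the closure of the image on the quotient contains $\SL_{n-2}$ if the datum is not self-dual, and lies between $\Sp_{n-2}$ and ${\rm GSp}_{n-2}$ if it is.
\end{theorem}

By the Chebotarev density theorem and the linear independence of irreducible characters, Theorem \ref{thm:irr} rules out further reduction formulas.

\begin{cor}\label{cor}
In Theorem \ref{thm:irr}, let $r$ be the largest dimension of a constituent of $V$, and let $K'/K$ be finite. As a function on almost all primes of $K'$, \eqref{eq:trace} is not a linear combination of Frobenius traces of $\ell$-adic representations of dimension less than $r$.
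\end{cor}

In case (1), for example, the value cannot be written as a sum of Jacobi sum Gr\"ossencharacters times Gaussian hypergeometric values at $1$ of lower order.

We return to $C_{n,1}$. Let $V_n$ be the representation of $G_{\Q(\mu_n)}$ attached to ${}_nF_{n-1}(\eta_n,\dots,\eta_n;\varepsilon,\dots,\varepsilon;1)$, where $\eta_n$ has order $n$. By \cite[Theorem 2]{DFLST}, the zeta function of $C_{n,1}$ over $\Q(\mu_n)$ is given, up to elementary factors, by the $V_n$ for the various choices of $\eta_n$. The first question above has a short answer, which may be known to experts. We write $g(\cdot)$ for the Gauss sum.

\begin{prop}\label{prop:jacobi}
For every $n\ge3$, $V_n$ contains the Gr\"ossencharacter $\fp\mapsto(-1)^ng(\overline\eta_n)^n/q$.
\end{prop}

For $n=\ell$ the datum of $V_n$ has $\Delta_1=\Delta_2=0$, so it needs a separate argument.

\begin{theorem}\label{thm:legendre}
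Let $\ell\ge5$ be prime. The $\ell$-adic representation $V_\ell$ has a stable line, and the quotient is a direct sum of representations of dimensions $\frac{\ell-1}2$ and $\frac{\ell-3}2$. The Zariski closure of the image of $G_K$ on this quotient contains $\SL_{(\ell-1)/2}\times\SL_{(\ell-3)/2}$.
\end{theorem}

Thus for no prime $n\ge5$ is the zeta function of $C_{n,1}$ built from Gr\"ossencharacters, even after a finite extension. For $n=5$ there is a second one-dimensional factor, as anticipated in \cite[\S7.2]{DFLST}, and a two-dimensional factor without complex multiplication. For primes $n\ge7$, the factor in Proposition \ref{prop:jacobi} is the only one of dimension one.

The method is as follows. The geometric monodromy is an irreducible pro-$\ell$ group, so $V$ is determined up to twist by Ihara's action of $G_K$ on the pro-$\ell$ fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ \cite{Ihara1,Ihara2}. Two known cases of Vandiver's conjecture supply Galois elements of weights $3$ and $5$ whose leading terms we can compute modulo $\ell$. We then study the Lie algebra that these terms generate.

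Several of the ingredients are borrowed. Ihara's work treats Jacobi sums in this way, and Furusho \cite{Furusho} studied the $2\times2$ hypergeometric specialization of Ihara's action. Our Galois elements are those constructed by Sharifi \cite{Sharifi}, and Greenberg \cite{Greenberg} used similar elements to construct representations with open image. Their leading terms are analogues of the matrices attached to $\zeta(3)$ and $\zeta(5)$ in the expansions of hypergeometric integrals in \cite{SS,BD}.

\subsection{Outline of this paper}
Section \ref{Prelim} describes $V$ and the two Galois elements. Section \ref{Leg} treats $C_{n,1}$, where all the matrices are explicit. Theorems \ref{thm:irr} and \ref{thm:big} are proved in Sections \ref{Irr} and \ref{Big}. Section \ref{Rem} gives one more consequence and says what remains open.

\section{Preliminaries}\label{Prelim}
We fix an embedding $K\subset\Qlb$. Let $\cO$ be the valuation ring of $\Qlb$ and $k=\overline\F_\ell$ its residue field. Reduction always means reduction to $k$.

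\subsection{Gaussian hypergeometric functions and their sheaves}
Put $B_1=\varepsilon$. Greene's definition \cite[Definition 3.10]{Greene}, the identity $J(A,B)=A(-1)J(A,\overline{AB})$ and orthogonality of characters give
$$q^{n-1}\,{}_nF_{n-1}(A_1,\dots,A_n;B_2,\dots,B_n;1)_q=\sum_{x_1\cdots x_n=1}\ \prod_{i=1}^nA_iB_i(-1)\,A_i(x_i)\,\overline{A_i}B_i(1-x_i).$$
The product of the signs is $1$ in all our cases. On the variety $\{x_i\ne0,1\}\subset\mathbb A^n_K$, let $\cL$ be the Kummer sheaf with trace function $\prod\eta^{a_i}(x_i)\eta^{b_i-a_i}(1-x_i)$. Let ${\rm pr}(x)=x_1\cdots x_n$ and $\cH=R^{n-1}{\rm pr}_!\cL$. We define $V$ to be the stalk of $\cH$ at $1$. The same definition applies to characters of any order, and in particular gives $V_n$.

We use the tangential base point at $1$ on $\mathbb P^1\setminus\{0,1,\infty\}$. Let $x$ and $y$ be the standard loops around $0$ and $1$, so that $(xy)^{-1}$ goes around $\infty$. Let $\theta$ be the geometric monodromy representation on the fibre $\cV$ of $\cH$ at the base point. Put $A=\theta(x)$ and $B=\theta(y)$.

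\begin{theorem}[Katz {\cite[\S\S8.4, 8.17]{ESDE}, \cite[\S4]{KatzDwork}}]\label{thm:katz}
The sheaves $R^i{\rm pr}_!\cL$ vanish for $i\ne n-1$. Away from $1$, the sheaf $\cH$ is lisse of rank $n$, and $\theta$ is irreducible. For a suitable primitive $\ell$th root of unity $\zeta$, the eigenvalues of $A$ are the $\zeta^{a_i}$ and those of $AB$ are the $\zeta^{b_i}$. The operator $B-1$ has rank one, and $V=\ker(B-1)$. This representation is unramified outside $\ell$ and satisfies \eqref{eq:trace}.
\end{theorem}

By Levelt's theorem \cite[Theorem 3.5]{BH}, these eigenvalues determine $\theta$. In particular, reordering the $a_i$ only twists $V$ by a character, which does not affect our theorems. Put
$$\pi=\zeta-1,\qquad \alpha=(A-1)/\pi,\qquad\beta=(B-1)/\pi,$$
and write $\beta u=\lambda(u)w$ with $w\in\cV$ and $\lambda\in\cV^*$. Since $\theta$ is irreducible, $w$ is a cyclic vector for $A$. We have $1+\pi\lambda(w)=\det B=\zeta^{-\Delta_1}$, so $w\in V$ exactly when $\Delta_1=0$. We set
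$$W=V\ \text{ if }\Delta_1\ne0,\qquad W=V/\Qlb w\ \text{ if }\Delta_1=0.$$

\begin{lemma}\label{lem:lattice}
The form $\lambda$ is integral on the lattice $\Lambda=\cO[\alpha]w$. The reduction $\overline\Lambda$ carries a nondegenerate symmetric form for which $\alpha$ is self-adjoint, $\beta u=(u,w)w$, and
\begin{equation}\label{eq:moments}
\prod_{i=1}^n\frac{z-b_i}{z-a_i}=1-\sum_{j\ge0}(\alpha^jw,w)z^{-j-1}.
\end{equation}
The eigenvalues of $\alpha$ and $\alpha+\beta$ on $\overline\Lambda$ are the $a_i$ and the $b_i$.
\end{lemma}

\begin{proof}
The operators $\alpha$ and $\alpha+A\beta=(AB-1)/\pi$ have integral eigenvalues reducing to the $a_i$ and the $b_i$. Since $\beta$ has rank one,
$$\frac{\det(z-\alpha-A\beta)}{\det(z-\alpha)}=1-\sum_{j\ge0}\lambda(\alpha^jAw)z^{-j-1}.$$
Hence $\lambda$ is integral on $A\Lambda=\Lambda$. Define $(P(\alpha)w,P'(\alpha)w)=\lambda(P(\alpha)P'(\alpha)w)$ on $\overline\Lambda$. Reduction gives \eqref{eq:moments}. If $P(\alpha)w$ lies in the radical, then $P(z)$ times the left side of \eqref{eq:moments} is a polynomial. As $a_i\ne b_j$, it follows that $\prod(z-a_i)$ divides $P$, so $P(\alpha)w=0$.
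\end{proof}

Thus $A\equiv B\equiv1\pmod\pi$ on $\Lambda$, and $\theta$ factors through the pro-$\ell$ fundamental group $\Pi$, which is free on $x,y$.

\subsection{The Galois action on the fundamental group}
Let $\Pi(j)$ be the lower central series of $\Pi$, and let $\chi$ be the cyclotomic character. The group $G_\Q$ acts on $\Pi$ by
$$\sigma(y)=y^{\chi(\sigma)},\qquad\sigma(x)=f_\sigma x^{\chi(\sigma)}f_\sigma^{-1},\qquad f_\sigma\in\Pi(2);$$
see \cite{Ihara2}, where the roles of $0$ and $1$ are exchanged. The action of $\sigma\in G_K$ on $\cV$ conjugates $\theta(g)$ to $\theta(\sigma g)$. It therefore preserves the line through $w$. Dividing by the character on this line, we get a representation $h$ with
\begin{equation}\label{eq:h}
h_\sigma\,P(A)w=P(\theta(\sigma x))\,w\qquad\text{for all polynomials }P.
\end{equation}
It suffices to prove our theorems for this twist.

Let $\cN\supset\Pi(2)$ be the closed normal subgroup generated by $y$. Then $\cN^{ab}$ is a free $\Z_\ell[[x-1]]$-module on $y$. Define $\kappa_i(\sigma)\in\F_\ell$ by
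$$f_\sigma\equiv\sum_{i\in\F_\ell}\kappa_i(\sigma)\,x^i\cdot y\quad\text{in }\cN^{ab}/(\ell,x^\ell-1).$$
We have $\sum\kappa_i(\sigma)=0$, because $f_\sigma\in\Pi(2)$. For $i\ne0$, the restriction of $\kappa_i$ to $G_K$ is the Kummer character of $1-\zeta^{i}$ modulo $\ell$th powers, up to the choice of $\zeta$ and a common nonzero factor \cite{Ihara2}. Indeed, the $\kappa_i$ record the action of $f_\sigma$ on the functions $(1-\zeta^{i}t^{1/\ell})^{1/\ell}$, whose values at $t=0$ and $t=1$ are $1$ and $(1-\zeta^{i})^{1/\ell}$.

The map $t\mapsto1/t$, followed by a half turn about $1$, induces an automorphism $\iota$ of $\Pi$. It fixes $y$ and sends $x$ to a conjugate of $(xy)^{-1}$. Since the map is defined over $\Q$, $\iota$ commutes with $G_\Q$ up to inner automorphisms.

Suppose that $a_i+b_i=a_0$ for all $i$. The substitution $x_i\mapsto1/x_i$ gives an isomorphism over $K$ between the pullback of $\cH$ by $t\mapsto1/t$ and the twist of $\cH$ by $\eta^{-a_0}(t)$. This yields an automorphism $I$ of $\cV$ whose restriction to $V$ commutes with $G_K$. After scaling,
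\begin{equation}\label{eq:I}
IBI^{-1}=B,\qquad IAI^{-1}=\zeta^{a_0}\theta(\iota x),\qquad Iw=w.
\end{equation}

\subsection{Cyclotomic units and two Galois elements}
Our arithmetic input is the following known result.

\begin{theorem}[\cite{Kurihara,DEKM,MW}]\label{thm:units}
Let $m\in\{3,5\}$ and $\ell\ge m+2$. Then $\prod_{i=1}^{\ell-1}(1-\zeta^i)^{i^{m-1}}$ is not an $\ell$th power in $K$.
\end{theorem}

Here is how this follows from the references. Let $\omega$ be the Teichm\"uller character. By Mazur and Wiles \cite{MW} (see \cite[Theorems 8.14 and 15.7]{Washington}), the assertion is equivalent to the vanishing of the $\omega^{\ell-m}$-component of the $\ell$-class group of $K$. Kurihara \cite{Kurihara} showed that this component vanishes if the finite group $K_{2m-2}(\Z)$ has no $\ell$-torsion, and he settled the case $m=3$. The case $m=5$ follows from the theorem $K_8(\Z)=0$ of Dutour Sikiri\'c, Elbaz-Vincent, Kupers and Martinet \cite{DEKM}.

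\begin{lemma}\label{lem:sigma}
Let $m\in\{3,5\}$ and $\ell\ge m+2$. There is $\sigma_m\in G_K$ with
$$\chi(\sigma_m)=1,\quad f_{\sigma_m}\in\Pi(m),\quad\kappa_0(\sigma_m)=0,\quad\kappa_i(\sigma_m)=i^{1-m}\ \ (i\ne0).$$
Its action on $\Pi$ commutes with $\iota$.
\end{lemma}

\begin{proof}
We follow \cite[\S2]{Sharifi} and work in the image of $G_\Q$ in ${\rm Aut}(\Pi)$. The image of $G_K$ is a pro-$\ell$ group. Choose $\delta$ of order $\ell-1$, and put $\xi=\chi(\delta)$, a primitive $(\ell-1)$st root of unity. Kummer theory gives
$$\kappa_i(\delta\sigma\delta^{-1})=\xi\,\kappa_{i/\xi}(\sigma)\qquad(i\ne0).$$
So conjugation by $\delta$ multiplies the character $\sum_{i\ne0} i^{m-1}\kappa_i$ by $\xi^m$. This character is nonzero by Theorem \ref{thm:units}. By the first lemma of \cite[\S2]{Sharifi}, every element of the $\xi^m$-eigenspace of the abelianization lifts to an element $\sigma$ with $\delta\sigma\delta^{-1}=\sigma^{\xi^m}$. Choose such a $\sigma$ on which our character does not vanish. Then $\chi(\sigma)=1$, and $\kappa_i(\sigma)$ is a nonzero constant times $i^{1-m}$ for $i\ne0$. After replacing $\sigma$ by a power, the constant is $1$. The relation $\sum\kappa_i=0$ gives $\kappa_0(\sigma)=0$.

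Let $j\ge1$ be maximal such that $\sigma$ acts trivially on $\Pi/\Pi(j+1)$. Then $\sigma$ defines a nonzero element of the torsion-free module ${\rm Hom}(\gr^1\Pi,\gr^{j+1}\Pi)$, on which $\delta$ acts by $\xi^j$. Hence $j\equiv m\pmod{\ell-1}$, so $j\ge m$. Bracketing with the class of $x$ is injective in degrees at least $2$ of the free Lie algebra $\gr\Pi$. Therefore $f_\sigma\in\Pi(m)$.

Finally, $\iota\sigma\iota^{-1}\sigma^{-1}$ is inner and fixes $y$, so it is conjugation by a power of $y$. It acts trivially on $\Pi/\Pi(3)$, so this power is trivial.
\end{proof}

\subsection{Reduction of Lie algebras}\label{ss:red}
Let $\fg\subset\End(W)$ be the $\Qlb$-span of the scalars and the Lie algebra of the $\ell$-adic Lie group $h(G_K)$. The Lie algebra of the Zariski closure of the Galois image contains $[\fg,\fg]$.

A lattice in $\cV$ induces one in $W$, whose reduction we call $U$. A subspace of $W$ or $\End(W)$ has a reduction of the same dimension, formed by the images of its integral elements. In particular we have a Lie algebra $\fgb\subset\End(U)$. A subspace of $W$ that is stable under an open subgroup reduces to a $\fgb$-stable subspace of $U$.

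We obtain elements of $\fgb$ as follows. If $h_\sigma=1+zM$ with $M$ integral and $0\ne z\in\pi^2\cO$, then $z^{-1}\log h_\sigma$ has the same reduction as $M$. So $M$ induces an element of $\fgb$.

\section{In the setting of the varieties $C_{n,1}$}\label{Leg}

\begin{proof}[Proof of Proposition \ref{prop:jacobi}]
We have $V_n=H^{n-1}_c(Z,\cL)$, where $Z={\rm pr}^{-1}(1)$ and cohomology is geometric. On $Z$, the sheaf $\cL$ corresponds to $\overline\eta_n(\prod(1-x_i))$. Write $x_i=1-zu_i$ with $u_1=1$. Let $\widetilde Z$ be the affine variety in the coordinates $z,u_2,\dots,u_n$ given by
$$(x_1\cdots x_n-1)/z=0,\qquad\prod u_ix_i\ne0.$$
It is smooth, and it is the union of $Z$ and the divisor $D=\{z=0,\ \sum u_i=0\}$. As $\eta_n^n=\varepsilon$, the sheaf $\cL$ extends to the lisse sheaf $\overline\eta_n(\prod u_i)$ on $\widetilde Z$. By Artin vanishing $H_c^{n-2}(\widetilde Z,\cL)=0$, so $H^{n-2}_c(D,\cL)$ injects into $V_n$.

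The cohomology of $\cL$ on $D$ is a character eigenspace in the cohomology of a Fermat hypersurface. It has dimension one and lies in degree $n-2$. Frobenius acts on it by $(-1)^n\sum_{D(\F_q)}\overline\eta_n(\prod u_i)=(-1)^ng(\overline\eta_n)^n/q$.
\end{proof}

Now let $n=\ell\ge5$. After renaming $\zeta$ we may take $a_i=1$ and $b_i=0$. Put $T=\zeta^{-1}A$. In this section we use the lattice $\cO[T]w$ in place of $\Lambda$. Its reduction is $k[T]/(T^\ell-1)$, and we identify $\sum g(i)T^iw$ with the function $g:\F_\ell\to k$. Let $g_d(i)=i^d$.

\begin{lemma}\label{lem:explicit}
The space $U$ has basis $g_1,\dots,g_{\ell-2}$. The algebra $\fgb$ contains the operator $H:g_d\mapsto d\,g_d$ and, for $m\in\{3,5\}$ with $\ell\ge m+2$, the operator
$$M_m:\ g_d\longmapsto\left(1-\binom d{m-1}\right)g_{d-m+1},$$
with indices taken modulo $\ell-1$.
\end{lemma}

\begin{proof}
Comparing the characteristic polynomials of $TB$ and $T$ gives
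$$\frac{(z-\zeta^{-1})^\ell}{(z-1)^\ell}=1-\pi\sum_{i\ge1}\lambda(T^iw)z^{-i}.$$
For $0<j<\ell$ we have $(-1)^j\binom\ell j\equiv-\ell/j\pmod{\ell^2}$. Therefore
$$(z-\zeta^{-1})^\ell-(z-1)^\ell\equiv\ell\pi\,(z+z^2+\dots+z^{\ell-1})\pmod{\ell\pi^2}.$$
So $\lambda'=-\lambda/\ell$ is integral, with reduction $g\mapsto\sum_{i\ne0}g(i)$. Thus $U$ is the space of functions on $\F_\ell^\times$ with sum zero, and the $g_d$ form a basis.

Since $B=1-\ell\pi\,w\otimes\lambda'$, we have $\theta\equiv1\pmod{\ell\pi}$ on $\cN$. The reduction of $(1-\theta)/\ell\pi$ is a homomorphism on $\cN$, and it factors through $\cN^{ab}/(\ell,x^\ell-1)$. Hence $\theta(f_\sigma)=1-\ell\pi\Phi$, where $\Phi$ reduces to $\sum\kappa_i(\sigma)T^i(w\otimes\lambda')T^{-i}$.

For $\sigma=\sigma_m$, formula \eqref{eq:h} gives $h_\sigma=1+\ell\pi M$, where $M$ reduces to the map $P(T)w\mapsto P(T)\Phi w-\Phi P(T)w$. In terms of functions,
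$$(Mg)(i)=\sum_{u\ne0}u^{1-m}g(i-u)-i^{1-m}\sum_{j\ne i}g(j)\qquad(i\ne0).$$
Now $\sum_{u\ne0}u^j$ is $-1$ if $\ell-1$ divides $j$, and is $0$ otherwise. For $g=g_d$ the first term is therefore $-\binom d{m-1}i^{d-m+1}$, and the second contributes $+i^{d-m+1}$. This gives $M_m$.

Next choose $\gamma\in G_K$ with $\chi(\gamma)=1+\ell$. From $(T-1)^\ell=0$ we get $T^\ell\equiv1-\ell\sum_{u=1}^{\ell-1}T^u/u\pmod{\ell^2}$. By \eqref{eq:h}, $h_\gamma T^jw\equiv T^{j+j\ell}w\pmod{\ell\pi}$. So $h_\gamma=1+\ell M$, where after reduction
$$(Mg_d)(i)=-\sum_{u\ne0}u^{-1}(i-u)^{d+1}=-(d+1)\,i^d.$$
Since $\fgb$ contains the scalars, it contains $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:legendre}]
By \eqref{eq:I}, the map $I$ is integral and reduces to $g(i)\mapsto g(-i)$. Group its generalized eigenspaces according to the reduction $\pm1$ of the eigenvalue. This splits $W$ into two Galois-stable summands. Their reductions are spanned by the $g_d$ with $d$ odd and with $d$ even, of dimensions $\frac{\ell-1}2$ and $\frac{\ell-3}2$.

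Let $U'$ be one of these, of dimension $r\ge2$, and let $\mathfrak h$ be the image of $\fgb$ in $\End(U')$. We claim that $\mathfrak h=\End(U')$. Then $\fg$ surjects onto the endomorphisms of each summand. The two dimensions differ, so the theorem follows by Goursat's lemma.

Each $M_m$ is the sum of a part that lowers $d$ by $m-1$ and a part that raises $d$ by $\ell-m$. These have different eigenvalues under $\ad H$, so both lie in $\fgb$. The lowering part $e$ of $M_3$ has the nonzero coefficients $-\frac12(d-2)(d+1)$ for $3\le d\le\ell-2$. So we can rescale the basis of $U'$ to $u_1,\dots,u_r$ with $eu_i=u_{i-1}$ and $eu_1=0$. Also $\mathfrak h$ contains the operator $f$ with $fu_1=u_r$ and $fu_i=0$ for $i>1$. Up to a scalar, it is the raising part of $M_3$ for odd $d$, and of $M_5$ for even $d$. In the latter case $\ell\ge7$, because $r\ge2$.

Define $\Psi(u_i,u_j)=(-1)^i$ if $i+j=r+1$, and $0$ otherwise. This form is symmetric for odd $r$ and alternating for even $r$. Its Lie algebra $\mathfrak a$ contains $e$. Write $u\otimes u'$ for the map $z\mapsto\Psi(z,u')u$, so that $f=-u_r\otimes u_r$. The vectors $u(t)=\exp(te)u_r$, for $t\in k$, span $U'$. Since $2r<\ell$,
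$$u(t)\otimes u(t)=-\exp(t\ad e)f\in\mathfrak h.$$
For $t\ne t'$ we have $\Psi(u(t),u(t'))=\pm(t-t')^{r-1}/(r-1)!\ne0$. Taking brackets, we find that $\mathfrak h$ contains $u(t)\otimes u(t')+(-1)^ru(t')\otimes u(t)$. These elements span $\mathfrak a$. This proves the claim for $r=2$.

For $r\ge3$ and $\ell>2r$, the $\mathfrak a$-module $\End(U')/(\mathfrak a+k)$ is irreducible: it is the traceless symmetric or exterior square. So we need only one element of $\mathfrak h$ outside $\mathfrak a+k$. For odd $r$, take $f$. For even $r$, take the lowering part of $M_5$. It has the form $u_i\mapsto\nu_iu_{i-2}$, and it can lie in $\mathfrak a+k$ only if $\nu_3+\nu_r=0$. If $u_i$ is a multiple of $g_d$, then
$$\nu_i=\frac{1-\binom d4}{\left(1-\binom d2\right)\left(1-\binom{d-2}2\right)}=-\frac{d^2-3d+6}{6(d-1)(d-2)}.$$
This equals $-2/9$ at both $d=5$ and $d=\ell-2$. It equals $-1/5$ at both $d=6$ and $d=\ell-3$. So $\nu_3+\nu_r\ne0$.
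\end{proof}

\section{The proof of Theorem \ref{thm:irr}}\label{Irr}
From now on $\ell\ge7$, $(\Delta_1,\Delta_2)\ne(0,0)$, and we use the lattice $\Lambda$.

\subsection{Leading terms}
For $\tau\in k$, let $c=\alpha+\beta/2-\tau$, acting on $\overline\Lambda$. This operator is self-adjoint and has $w$ as a cyclic vector. We denote the vector $P(c)w$ simply by the polynomial $P(s)$. Put $\langle P\rangle=(P(c)w,w)$ and $\mu_j=\langle s^j\rangle$.

By \eqref{eq:moments}, $\mu_0=-\Delta_1$. If $\Delta_1\ne0$, we choose $\tau$ so that $\mu_1=0$. If $\Delta_1=0$, then \eqref{eq:moments} gives $\mu_1=-\Delta_2/2\ne0$, and we choose $\tau$ so that $\mu_2=0$. In both cases $\mu_0\mu_1=0$.

For a symmetric polynomial $Q(s,t)$, define an operator on $\overline\Lambda$ by
$$(L_QP)(s)=\big\langle Q(s,t)\,(P(s)-P(t))\big\rangle,$$
where the functional is applied in the variable $t$. It is self-adjoint and kills $w$, so it acts on $U$.

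\begin{lemma}\label{lem:leading}
The algebra $\fgb$ contains $L_{(s-t)^2}$ and $L_{(s-t)^4}+eL_{st}$ for some $e\in k$. If $\Delta_1=0$, we can take $e=0$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the classes of $x,y$ in $\gr\Pi$, and let $\phi\in\gr^m\Pi$ be the class of $f_{\sigma_m}$. The coefficient of $(\ad X)^{m-1}Y$ in $\phi$ is the coefficient of $(x-1)^{m-1}y$ in the image of $f_{\sigma_m}$ in $\cN^{ab}$. Modulo $\ell$ it equals
$$\sum_{i\ne0}i^{1-m}\binom i{m-1}=-\frac1{(m-1)!}\ne0.$$
The automorphism $\sigma_m$ induces the derivation of $\gr\Pi$ with $Y\mapsto0$ and $X\mapsto\psi:=[\phi,X]$. This derivation commutes with $\iota$, which fixes $Y$ and negates $C=X+Y/2$. So $\psi$, written in terms of $C$ and $Y$, is odd in $C$. Its degree $m+1$ is even, so it is also odd in $Y$. Its part of degree one in $Y$ is a unit times $(\ad C)^mY$.

We have $\theta(\sigma_mx)\equiv A+\pi^{m+1}\psi(\alpha,\beta)\pmod{\pi^{m+2}}$. By \eqref{eq:h}, it follows that $h_{\sigma_m}=1+\pi^mM$ with $M$ integral, and that on $\overline\Lambda$
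\begin{equation}\label{eq:M}
Mw=0,\qquad[M,\beta]=0,\qquad[M,c]=\psi(\alpha,\beta).
\end{equation}
Brackets are insensitive to scalars, so we may evaluate $\psi$ by substituting $c$ for $C$.

The rule $\beta c^j\beta=\mu_j\beta$ turns $\psi(\alpha,\beta)$ into a combination of the operators $c^i\beta c^j$. Record this combination as a polynomial, replacing $c^i\beta c^j$ by $s^it^j$. The polynomial is antisymmetric, because reversing words negates a Lie polynomial of even degree. So it has the form $(s-t)Q$ with $Q$ symmetric. Now
$$[L_Q,c]P=\langle(s-t)Q(s,t)P(t)\rangle.$$
Since $w$ is cyclic for $c$, comparison with \eqref{eq:M} gives $M=L_Q$.

The term $(\ad C)^mY$ contributes $(s-t)^m$. For $m=3$ the other terms contribute in degree at most $1$. For $m=5$ they contribute in degree at most $3$; the cubic part has the factor $\mu_0^2$, and the quadratic part has the factor $\mu_0\mu_1=0$. So, up to a unit, $Q$ equals
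$$(s-t)^2+e_0\qquad\text{or}\qquad(s-t)^4+\mu_0^2\big(e_1(s-t)^2+e_2st\big)+e_3,$$
with constants $e_i$. As $L_1$ is the scalar $\mu_0$ on $w^\perp$, the lemma follows.
\end{proof}

If $\Delta_1\ne0$, then $U$ is the orthogonal complement of the polynomial $1$. We then rescale the form so that $\mu_0=1$, and we put $v=s\in U$. If $\Delta_1=0$, we identify $U$ with the orthogonal complement of the hyperbolic plane spanned by $1$ and $s$. We then rescale so that $\mu_1=1$, and we put $v=s^2-\mu_3\in U$.

In both cases let $S\in\End(U)$ be multiplication by $s$ followed by orthogonal projection, and let $Eu=(v,u)v$. These operators are self-adjoint, $v$ is a cyclic vector for $S$, and
\begin{equation}\label{eq:S}
sP=SP+(v,P)\cdot1\qquad(P\in U).
\end{equation}

\begin{lemma}\label{lem:J}
If $\Delta_1\ne0$, then $\mu_3=(v,Sv)$, and $\fgb$ contains
$$J_3=S^2+3E,\qquad J_5=S^4+5(S^2E-SES+ES^2)-4\mu_3S+e'E$$
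for some $e'\in k$. If $\Delta_1=0$, then $\fgb$ contains $J_3=S$ and $J_5=S^3+\frac52E$.
\end{lemma}

\begin{proof}
Let $\Delta_1\ne0$, and compute modulo constants. We have $s^2\equiv Sv$ and $s^3\equiv S^2v+\mu_2v$. By \eqref{eq:S}, multiplication by $s^2$ and by $s^4$ induce
$$S^2+E\qquad\text{and}\qquad S^4+S^2E+SES+ES^2+\mu_2E.$$
For $P\in U$ we have $L_{st}P=-EP$ and
\begin{align*}
L_{(s-t)^2}P&\equiv(s^2+\mu_2)P+2s\langle sP\rangle,\\
L_{(s-t)^4}P&\equiv(s^4+6\mu_2s^2-4\mu_3s+\mu_4)P+4s^3\langle sP\rangle-6s^2\langle s^2P\rangle+4s\langle s^3P\rangle.
\end{align*}
The first operator is $J_3+\mu_2$. The second is
$$S^4+5(S^2E-SES+ES^2)-4\mu_3S+6\mu_2J_3-3\mu_2E+\mu_4.$$

Let $\Delta_1=0$, and compute modulo $1$ and $s$. Multiplication by $s^3$ induces $S^3+E$. We get $L_{(s-t)^2}P\equiv-2SP$ and
$$L_{(s-t)^4}P\equiv(-4s^3-4\mu_3s+\mu_4)P-6s^2\langle s^2P\rangle\equiv(-4S^3-10E-4\mu_3S+\mu_4)P.$$
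In both cases we conclude by Lemma \ref{lem:leading}.
\end{proof}

\subsection{Stable subspaces}
Put $r=\dim U$, and let $U_d$ be the span of $v,Sv,\dots,S^dv$. The \emph{degree} of a nonzero vector is the least $d$ for which it lies in $U_d$.

We call $\sum c_{ij}s^it^j$ a \emph{symbol} of the operator $\sum c_{ij}S^iES^j$, and we call its homogeneous part of highest degree a \emph{leading form}. The operators $S^iES^j$ with $0\le i,j<r$ are linearly independent. Suppose that a leading form has degree $d<r$ and that all of its $d+1$ coefficients are nonzero. Then the matrix $(c_{ij})_{0\le i,j\le d}$ is antitriangular and invertible, so
\begin{equation}\label{eq:rank}
\text{the operator has image $U_d$ and kernel $U_d^\perp$.}
\end{equation}

Let $\Delta_1\ne0$. Then $\ad J_3$ and $\ad J_5$ multiply leading forms by $s^2-t^2$ and $s^4-t^4$. The leading form of $[J_3,J_5]$ is
\begin{equation}\label{eq:C}
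5(s^2-t^2)(s^2-st+t^2)-3(s^4-t^4)=2(s^4-t^4)-5st(s^2-t^2).
\end{equation}
Hence $R=[J_3,[J_3,J_5]]$ has leading form
$$2s^6-5s^5t-2s^4t^2+10s^3t^3-2s^2t^4-5st^5+2t^6.$$
As $\ell\ge7$, no coefficient vanishes. So \eqref{eq:rank} applies to $R$ with $d=6$ whenever $r\ge7$, whatever the datum.

Let $U_\ev$ and $U_\od$ be the spans of the vectors $S^iv$ with $i$ even and with $i$ odd.

\begin{prop}\label{prop:stable}
Let $\Delta_1\ne0$ and $r\ge9$. Suppose that a subspace $N\ne0,U$ is stable under $J_3$ and $J_5$. Then $U$ is the orthogonal direct sum of $U_\ev$ and $U_\od$, the space $N$ is one of these two, and the datum is well-poised.
\end{prop}

\begin{proof}
The space $N^\perp$ is also stable. Since $RN\subset N\cap U_6$ and $\ker R=U_6^\perp$,
\begin{equation}\label{eq:seven}
\dim(N\cap U_6)\ge\dim RN=7-\dim(N^\perp\cap U_6).
\end{equation}
After exchanging $N$ and $N^\perp$ if necessary, at least four of the numbers $0,\dots,6$ are degrees of vectors in $N$. Note that $J_3$ raises the degree $d$ by exactly $2$ whenever $d+2<r$.

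Suppose that both parities occur among these degrees. Then $N$ contains vectors of every degree from $5$ to $r-1$, so $N+U_6=U$. By \eqref{eq:seven},
$$\dim N^\perp=7-\dim(N\cap U_6)\le\dim(N^\perp\cap U_6).$$
Thus $0\ne N^\perp\subset U_6$. Applying $J_3$ to a vector of largest degree in $N^\perp$ gives a contradiction.

So the degrees at most $6$ occurring in $N$ are exactly $0,2,4,6$. In particular $v\in N$ and $Sv\notin N$. It follows that $N$ is stable under $E$, hence under $S^2$, and hence under $5SES+4\mu_3S$. The last operator sends $v$ to $9\mu_3Sv$, so $\mu_3=0$. Now $SESu=(Sv,u)Sv$ lies in $N$ for all $u\in N$, so $Sv\in N^\perp$. Since $N$ and $N^\perp$ are stable under $S^2$, we have $U_\ev\subset N$ and $U_\od\subset N^\perp$. As $U_\ev+U_\od=U$, both inclusions are equalities and the sum is direct.

Consider the involution of $\overline\Lambda$ which is $1$ on $kw\oplus U_\od$ and $-1$ on $U_\ev$. It commutes with $\beta$, and by \eqref{eq:S} it anticommutes with $c$. So it conjugates $\alpha-\tau=c-\beta/2$ to $-c-\beta/2=\tau-(\alpha+\beta)$. Comparing eigenvalues gives $\{a_i\}=\{2\tau-b_i\}$.
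\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Part (1) follows from Proposition \ref{prop:stable} and Section \ref{ss:red}.

For (2), formula \eqref{eq:I} shows that $I\alpha I^{-1}$ is integral with reduction $a_0-\alpha-\beta$. So $I$ preserves $\Lambda$. Its reduction fixes $w$ and anticommutes with $\alpha+\beta/2-a_0/2$. It is therefore an involution, and its eigenspaces on $U$ have dimensions $\lfloor n/2\rfloor$ and $\lfloor(n-1)/2\rfloor$. As in Section \ref{Leg}, this splits $V$ into two Galois-stable summands of those dimensions. By Proposition \ref{prop:stable}, their reductions are $U_\ev$ and $U_\od$, and these are irreducible.

For (3), a $\fgb$-stable subspace of $U$ is stable under $S$ and $E$, by Lemma \ref{lem:J}. So it either contains $v$ or is orthogonal to $v$. Since $v$ is cyclic for $S$, the subspace is $U$ or $0$.
\end{proof}

\section{The proof of Theorem \ref{thm:big}}\label{Big}

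\subsection{Recognizing classical Lie algebras}
Since $n$ may be much larger than $\ell$, we use the classification of Lie algebras only in characteristic zero.

\begin{lemma}\label{lem:recog}
Let $\ell\ge7$, and let $W'$ be a $\Qlb$-space of dimension $r'$ with a lattice. Let $\mathfrak h\subset\End(W')$ be a Lie algebra whose reduction $\overline{\mathfrak h}$ acts irreducibly, and put $\mathfrak s=[\mathfrak h,\mathfrak h]$. Assume the following.
\begin{itemize}
\item[a)] $\dim\mathfrak s>\max(3r',\ r'^2/49+49)$.
\item[b)] For each $d$ with $2\le d\le6$, some element of $\overline{\mathfrak h}$ has rank less than $\sqrt{r'}$ and not divisible by $d$.
\end{itemize}
Then $\mathfrak s$ is $\mathfrak{sl}(W')$, $\mathfrak{so}(W')$ or $\mathfrak{sp}(W')$.
\end{lemma}

\begin{proof}
Since $\mathfrak h$ acts irreducibly, $\mathfrak s$ is semisimple and irreducible, and $\mathfrak h\subset\mathfrak s+\Qlb$. Suppose that $\mathfrak s$ is simple. The irreducible modules of dimension less than $\dim\mathfrak s$ are listed in \cite{AVE}. Apart from the three classical cases, all of them satisfy $\dim\mathfrak s\le3r'$, the largest ratio being $78/27$ for $E_6$. So we are done by a).

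Suppose that $\mathfrak s$ is not simple. Then $W'=W_1\otimes W_2$ as a module, with $2\le d=\dim W_2\le\sqrt{r'}$. We have $\dim\mathfrak s\le(r'/d)^2+d^2$, so a) forces $d\le6$. Let $\mathcal B$ be the reduction of $1\otimes\End(W_2)$. It is an associative algebra of dimension $d^2$, normalized by $\overline{\mathfrak h}$.

The trace on $W_2$ reduces to a trace on $\mathcal B$. The kernel $\mathfrak r$ of the form $\Tr(zz')$ is a two-sided ideal normalized by $\overline{\mathfrak h}$, and it contains the radical of $\mathcal B$. Since $d<\ell$, Newton's identities show that its elements are nilpotent. So $\mathfrak r\overline{W'}$ is a proper stable subspace, whence $\mathfrak r=0$ and $\mathcal B$ is semisimple. Derivations kill central idempotents, so these commute with $\overline{\mathfrak h}$. By irreducibility, $\mathcal B\cong M_d(k)$.

Therefore $\overline{W'}=k^{r'/d}\otimes k^d$, and each element of $\overline{\mathfrak h}$ has the form $Z_1\otimes1+1\otimes Z_2$. If $Z_2$ is scalar, the rank is divisible by $d$. Otherwise $Z_2$ has a nonzero off-diagonal entry in some basis, and the corresponding block shows that the rank is at least $r'/d\ge\sqrt{r'}$. This contradicts b).
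\end{proof}

We also need the following observation. Let $W'$ be $W$ or one of its two summands, with irreducible reduction $U'$. Suppose that $[\fg,\fg]$ preserves a nonzero bilinear form on $W'$. Then $\fg$ preserves it up to scalars. Scale the form so that it is integral with nonzero reduction, and write the reduction as $(Z\cdot,\cdot)$. Since $J_3$ and $J_5$ are self-adjoint,
\begin{equation}\label{eq:Z}
ZJ_3=(e_3-J_3)Z,\qquad ZJ_5=(e_5-J_5)Z
\end{equation}
for some $e_3,e_5\in k$. The kernel of $Z$ is stable under $J_3$ and $J_5$, which already act irreducibly on $U'$. So $Z$ is invertible.

\subsection{Cases (1) and (2)}
Here $r=n-1\ge53$. Let $U'$ be $U$ in case (1), and $U_\ev$ or $U_\od$ in case (2). Let $\mathfrak h$ be the image of $\fg$ on the corresponding space $W'$.

In case (2), restriction to $U_\ev$ keeps the terms $s^it^j$ of a symbol with $i,j$ both even. Restriction to $U_\od$ keeps those with $i,j$ both odd. Both parts of \eqref{eq:C} are nonzero. Consider the operators
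$$(\ad J_3)^i(\ad J_5)^j[J_3,J_5],\qquad4+2i+4j<r.$$
Their restrictions to $U'$ have linearly independent leading forms, because $s^2-t^2$ and $s^4-t^4$ are algebraically independent. Their number is
$$\left\lfloor\tfrac14\left\lfloor\tfrac{r-1}2\right\rfloor^2\right\rfloor\ge\frac{r(r-4)}{16}>\max\left(3r,\ \frac{r^2}{49}+49\right).$$
They lie in the reduction of $[\mathfrak h,\mathfrak h]$, so condition a) holds.

In case (1), condition b) holds because $R$ has rank $7<\sqrt{53}$. In case (2) we have $\dim U'\ge26$, and the argument for \eqref{eq:rank} applies in the variables $s^2,t^2$. On $U_\od$, the operators $[J_3,J_5]$ and $R$ have ranks $2$ and $3$. On $U_\ev$, the operator $R$ has rank $4$, while $[J_3,R]+2[J_5,[J_3,J_5]]$ has leading form
$$2\,(3s^8-2s^6t^2-4s^4t^4+2s^2t^6+t^8)$$
and so has rank $5$. Thus Lemma \ref{lem:recog} applies in all cases.

Suppose that $[\mathfrak h,\mathfrak h]$ is orthogonal or symplectic, and take $Z$ as in \eqref{eq:Z}. Put $U_d'=U'\cap U_d$. Since $ZRZ^{-1}=-R$, the map $Z$ preserves $U_6'=RU'$. Hence it also preserves $U_8'=U_6'+J_3U_6'$. By Lemma \ref{lem:J}, the operator $J_5-J_3^2$ maps $U_6'$ into $U_8'$. So does its conjugate $e_5-J_5-(e_3-J_3)^2$. Adding the two gives $J_3^2U_6'\subset U_8'$. This is false, since $U_6'$ contains a vector of degree $5$ or $6$. Hence $[\mathfrak h,\mathfrak h]=\mathfrak{sl}(W')$, and case (1) is proved.

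In case (2), suppose that $[\fg,\fg]$ is not the product of the two special linear algebras. By Goursat's lemma, the two summands are then isomorphic or dual as $[\fg,\fg]$-modules. Reducing an isomorphism as above, we get an invertible map $Z:U_\ev\to U_\od$ with $ZR=\pm RZ$. But $R$ has rank $4$ on $U_\ev$ and rank $3$ on $U_\od$. This proves case (2).

\subsection{Case (3)}
Here $r=n-2\ge52$. The operators $(\ad J_3)^i(\ad J_5)^j[S,E]$ with $1+i+3j<r$ have the linearly independent leading forms $(s-t)^{i+1}(s^3-t^3)^j$. There are at least $r(r-1)/6$ of them. By \eqref{eq:rank}, $[S,E]$ and $[S,[S,E]]$ have ranks $2$ and $3$. So Lemma \ref{lem:recog} applies to $\fg$.

Suppose that $[\fg,\fg]\ne\mathfrak{sl}(W)$, and take $Z$ as in \eqref{eq:Z}. Then
$$\tfrac52\,(ZEZ^{-1}+E)=e_5-S^3-(e_3-S)^3.$$
The left side has rank at most $2$. The right side is a polynomial in $S$ of degree at most $2$, so it has rank at least $r-2$ unless that polynomial is zero. Hence $e_3=0$, and $Z$ anticommutes with $S$ and $E$. Scale $Z$ so that $Zv=v$. Then $(v,Zu)=-(v,u)$ for all $u\in U$.

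Extend $Z$ to $\overline\Lambda$ by $1\mapsto1$ and $s\mapsto-s$. It anticommutes with $\beta$. By \eqref{eq:S} and $s^2=v+\mu_3$, it also anticommutes with $c$. So $\alpha-\tau$ and $\alpha+\beta-\tau$ are each conjugate to their negatives, and the datum is self-dual.

Conversely, suppose that the datum is self-dual. Twisting $\cH$ by a Kummer sheaf, which does not change $V$, we may assume that both multisets are stable under negation. By Levelt's theorem $\theta$ then preserves a nondegenerate bilinear form. This form is unique up to a scalar, so $G_K$ acts by similitudes. It is alternating, because $B$ is a transvection. Since $V$ is the orthogonal complement of $w$, it induces a symplectic form on $W$. By Lemma \ref{lem:recog}, $[\fg,\fg]=\mathfrak{sp}(W)$. This completes the proof of Theorem \ref{thm:big}.\qed

\section{Remarks}\label{Rem}
\subsection{Unit roots and Jacobi sums}
The supercongruences in \cite{DFLST} are interpreted there as saying that a unit root of Frobenius is a product of Jacobi sums. Our results limit such coincidences. Let $W'$ be a constituent of dimension at least $2$ in Theorem \ref{thm:big} or \ref{thm:legendre}, and let $\psi$ be any $\ell$-adic character of $G_K$ unramified almost everywhere. The monodromy group of $W'\otimes\psi^{-1}$ contains $\SL(W')$ or $\Sp(W')$, so $\det(1-g)$ does not vanish identically on any of its components. By the Chebotarev theorem for $\ell$-adic Lie groups \cite{Serre}, the primes $\fp$ for which $\psi(\Fr_\fp)$ is an eigenvalue of $\Fr_\fp$ on $W'$ have density zero.

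\subsection{What remains open}
Our proofs use characters of prime order, and coefficients at that same prime. For composite $n>4$ we prove nothing about $C_{n,1}$ beyond Proposition \ref{prop:jacobi}. Data with $\Delta_1=\Delta_2=0$ are covered only by Theorem \ref{thm:legendre}.

We do not claim that the bounds $10$ and $54$ are sharp. Some bound is needed in Theorem \ref{thm:irr}(1), because of Greene's analogues for $n=3$ of the sums of Watson and Whipple \cite{Greene}. It would be interesting to list all the reducible data with $n\le9$.

\end{document}
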